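\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{C^\infty_{\mathrm{loc}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}

\title[Generic equidistribution on open surfaces]{Generic Equidistribution of Periodic Orbits of Area-preserving Maps on Open Surfaces}
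\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on an oriented surface of finite genus and finite area, with any space of ends, a generic area-preserving diffeomorphism in the strong $C^\infty$-topology has an equidistributed sequence of orbit sets. This strengthens Zhou's generic density theorem for finitely punctured surfaces and solves a problem left open in that work. In the $\loc$-topology we treat all oriented surfaces, of any genus and area, and show that a net flow of area between the ends is the only obstruction to generic equidistribution. We also prove a closing lemma in infinite area for open sets that spread sublinearly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Throughout, $S$ is a connected, oriented, second countable smooth surface without boundary, and $\omega$ is an area form on $S$, which we also regard as a measure. Unless we say otherwise, the genus, the area and the set of ends may all be infinite. The group $\Diff(S,\omega)$ of diffeomorphisms preserving the form $\omega$ carries the strong (Whitney) $C^\infty$-topology and the coarser $\loc$-topology. The first makes it a Baire space \cite[Chapter 2]{Hirsch}, and the second is completely metrizable. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

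An \emph{orbit set} $\cO$ of a map is a finite combination of periodic orbits with positive real weights, or equivalently a finitely supported invariant measure. We write $\cO(f)$ for the integral of $f$ and $|\cO|$ for the total mass. A sequence of orbit sets is \emph{equidistributed} if
\[
\cO_n(f)\to\int_S f\,\omega\quad\text{for all } f\in C_c(S),\qquad\text{and}\qquad |\cO_n|\to\omega(S).
\]
When $\omega(S)=1$ this is the notion used in \cite{Prasad,Zhou}, up to rescaling the weights. It implies that the periodic points are dense.

\subsection{Statements of results}

\begin{thm}[Generic equidistribution]\label{thm:strong}
Suppose that $S$ has finite genus and finite area. Then a generic element of $\Diff(S,\omega)$, in the strong $C^\infty$-topology, has an equidistributed sequence of orbit sets.
\end{thm}

Since nothing is assumed about the ends, the proof also applies to invariant open subsets of other surfaces. This gives the first case of the next theorem.

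\begin{thm}[$C^\infty$-closing lemma]\label{thm:closing}
Let $S$ be arbitrary, let $\phi\in\Diff(S,\omega)$, and let $V\subset S$ be open and non-empty. Assume one of the following.
\begin{enumerate}
\item[(a)] The set $\bigcup_{n\in\Z}\phi^n(V)$ has finite area and finite genus.
\item[(b)] $\liminf_{n\to\infty}A_n/n=0$, where $A_n$ is the infimum of the areas of open topological discs containing $V\cup\phi(V)\cup\dots\cup\phi^n(V)$.
\end{enumerate}
Then every strong $C^\infty$-neighborhood of $\phi$ contains a map with a periodic point in $V$.
\end{thm}

\begin{cor}\label{cor:density}
For a generic $\phi\in\Diff(S,\omega)$ in the strong $C^\infty$-topology, every non-empty open set satisfying \textup{(a)} or \textup{(b)} contains a periodic point.
\end{cor}

In the standard plane, (b) holds whenever $\sup_V|\phi^n|=o(\sqrt n)$. The linear threshold in (b) is sharp. For the unit horizontal translation and a square $V$ of side $a<1$ we have $A_n\le a(n+1)$, and no strongly nearby map has a periodic point. The same example shows that Theorem \ref{thm:strong} fails in infinite area.

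In the $\loc$-topology we need no assumption on $S$. Call $\phi\in\Diff(S,\omega)$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\int_S(u\circ\phi-u)\,\omega\le0
\end{equation}
for every continuous $u\colon S\to\R$ which, outside some compact set, is locally constant and satisfies $u\circ\phi\ge u$. Informally, no set of ends gains area under $\phi$. A translation along the infinite cylinder is not balanced. If $S$ has finite area or only one end, then every such $u$ is a constant plus an integrable function, so every map is balanced.

\begin{thm}\label{thm:weak}
Let $S$ be arbitrary. The balanced maps form a $\loc$-closed set $\cB\subset\Diff(S,\omega)$. No map outside $\cB$ has an equidistributed sequence of orbit sets, and a $\loc$-generic element of $\cB$ has one. In particular, equidistribution is $\loc$-generic in $\Diff(S,\omega)$ for the plane and for every surface of finite area.
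\end{thm}

The conservative closing lemma was proved in the $C^1$-topology by Pugh and Robinson \cite{PR}. On closed surfaces, the $C^\infty$ version is due to Asaoka and Irie \cite{AI} for Hamiltonian diffeomorphisms and to Cristofaro-Gardiner, Prasad and Zhang \cite{CGPZ} in general. The independent work of Edtmair and Hutchings \cite{EH}, completed by \cite{CGPPZ}, also bounds the period of the new orbit. Prasad \cite{Prasad} proved generic equidistribution on closed surfaces, adapting a variational method of Marques, Neves and Song \cite{MNS} and Irie \cite{Irie}. Pirnapasov and Prasad \cite{PP} extended this to compact surfaces with boundary.

The closest earlier work is that of Zhou \cite{Zhou}, on closed surfaces with finitely many points removed. Zhou proves the closing lemma and generic density of periodic points in the strong topology. Equidistribution is obtained there only in genus zero and only for a $\loc$-dense set of maps, and the final remark of \cite{Zhou} leaves the strong generic statement open. Theorem \ref{thm:strong} proves that statement, in every finite genus and with any set of ends. Theorem \ref{thm:weak} determines the full range of the $\loc$ statement. Condition \eqref{eq:balanced} is modeled on the conditions on ends used by Alpern and V.~S.~Prasad \cite{AP} to study generic ergodicity of homeomorphisms.

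We do not know whether Theorem \ref{thm:strong} holds for finite area and infinite genus; see Remark \ref{rem:open}.

\subsection{The uniform PFH Weyl law}
The Weyl law \cite{CGPZ,EH} recovers the integral of a Hamiltonian from the spectral invariants of periodic Floer homology (PFH) as the degree tends to infinity. Zhou asks whether this limit can be interchanged with a $C^0$-limit of maps \cite[Questions 4.1 and 4.3]{Zhou}, and proves a version on the sphere with the inner limit replaced by $\limsup$. Theorem \ref{thm:weyl} bounds the error in the Weyl law independently of the map. For the spectral invariants of \cite{EH}, this gives Zhou's version in every genus, with either $\limsup$ or $\liminf$. The proof is the ball packing argument of Edtmair and Hutchings, together with the observation that one packing serves for all maps.

\subsection{Proof outline}
For Theorem \ref{thm:strong} we follow the strategy of \cite{Zhou}. We extend the map to a homeomorphism of a closed surface and approximate it within one Hamiltonian isotopy class. The uniform Weyl law gives nearly equidistributed orbit sets of bounded period for the approximating maps, and these converge.

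In infinite genus there is no such extension. For Theorem \ref{thm:weak} we build a diffeomorphism of a closed surface which agrees with the given map on a large compact set $K$. We cut its periodic orbits where they leave $K$ and reconnect the pieces in $S\setminus K$. Condition \eqref{eq:balanced} is used twice: to make the closed model rational, and to match the pieces entering and leaving each component of $S\setminus K$.

\subsection{Outline}
Section \ref{sec:prelim} contains background material. Section \ref{sec:weyl} proves the uniform Weyl law and applies it to homeomorphisms. Sections \ref{sec:strong}, \ref{sec:closing} and \ref{sec:weak} prove Theorems \ref{thm:strong}, \ref{thm:closing} and \ref{thm:weak}, respectively.

\section{Preliminaries}\label{sec:prelim}

The letter $\Sigma$ always denotes a closed connected surface, of genus $g$, with an area form $\omega$. In this section and the next we normalize $\omega(\Sigma)=1$. Other areas are handled by rescaling $\omega$.

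\subsection{Orbits and orbit sets}
A periodic orbit of minimal period $p$ is \emph{non-degenerate} if $1$ is not an eigenvalue of $D\phi^p$ along it. A map is non-degenerate if all fixed points of all its iterates are.

Let $\ff=(f_1,\dots,f_N)$ be a tuple in $C_c^\infty(S)$ and let $\eps>0$. An orbit set $\cO$ is \emph{$(\ff,\eps)$-equidistributed} if $|\cO(f_i)-\int f_i\,\omega|<\eps$ for all $i$ and, in case $\omega(S)<\infty$, also $\bigl||\cO|-\omega(S)\bigr|<\eps$.

\begin{lem}\label{lem:baire}
Let $\mathcal X\subset\Diff(S,\omega)$ be invariant under right composition with compactly supported elements, and give it either topology. Suppose that for every $(\ff,\eps)$ the maps with an $(\ff,\eps)$-equidistributed orbit set are dense in $\mathcal X$. Then a generic element of $\mathcal X$ has an equidistributed sequence of orbit sets.
\end{lem}

\begin{proof}
Finitely many periodic orbits can be made non-degenerate without being moved. Indeed, compose the map with a Hamiltonian diffeomorphism which is supported near one point of an orbit and is a rotation by $\theta$ about that point in a Darboux chart. The linearized return map $A$ becomes $AR_\theta$. Its trace is a linear combination of $\cos\theta$ and $\sin\theta$, so it differs from $2$ for all small $\theta\ne0$.

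Non-degenerate orbits persist under perturbation. Hence the maps with an $(\ff,\eps)$-equidistributed orbit set contain an open dense set. Choose a sequence $f_1,f_2,\dots$ in $C_c^\infty(S)$ which determines the convergence of Radon measures against $C_c(S)$, and intersect these sets for $((f_1,\dots,f_N),1/N)$, $N\ge1$. If $\omega(S)=\infty$, the condition $|\cO_n|\to\infty$ follows from the convergence against $C_c(S)$.
\end{proof}

\subsection{Hamiltonians and rational maps}
A Hamiltonian $H$ generates the flow $\varphi_H^t$ of the vector field given by $\omega(X_H,\cdot)=dH_t$. Likewise a compactly supported closed one-form $\lambda$ generates the flow $\varphi^t_\lambda$, with $\omega(X_\lambda,\cdot)=\lambda$. Fix a smooth non-decreasing $\beta\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

The mapping torus of $\psi\in\Diff(\Sigma,\omega)$ is $M_\psi=[0,1]\times\Sigma/(1,x)\sim(0,\psi(x))$. The form $\omega$ induces a closed two-form $\omega_\psi$ on it, and $\psi$ is \emph{rational} if $[\omega_\psi]\in H^2(M_\psi;\Q)$. This depends only on the Hamiltonian isotopy class of $\psi$. For $z\in H_2(M_\psi;\Q)$, let $z\cap\Sigma\in H_1(\Sigma;\Q)$ be its intersection with the fiber. By the Wang exact sequence, $z\cap\Sigma$ is fixed by $\psi_*$, and it vanishes only when $z$ is a rational multiple of the fiber class.

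The case $B=0$ of the next lemma is contained in \cite{CGPZ}.

\begin{lem}\label{lem:rational}
Let $B\subset H_1(\Sigma;\Q)$ be a subspace with annihilator $B^\perp\subset H^1(\Sigma;\R)$. Suppose that $\int_z\omega_\psi\in\Q$ whenever $z\in H_2(M_\psi;\Q)$ and $z\cap\Sigma\in B$; this is automatic for $B=0$. Then $\psi\circ\varphi^1_\lambda$ is rational for all closed forms $\lambda$ representing a dense set of classes in $B^\perp$.
\end{lem}

\begin{proof}
Define $\Delta\colon H^1(\Sigma;\R)\to H^2(M_\psi;\R)$ by $\Delta[\lambda]=[\lambda\wedge\beta'(t)\,dt]$. Then $\langle\Delta[\lambda],z\rangle=\pm\langle[\lambda],z\cap\Sigma\rangle$, so $\Delta$ is defined over $\Q$. The map $(t,x)\mapsto(t,\varphi_\lambda^{\beta(t)}(x))$ identifies the mapping torus of $\psi\circ\varphi^1_\lambda$, with its two-form, with $(M_\psi,\omega_\psi+\lambda\wedge\beta'dt)$. Thus $\psi\circ\varphi^1_\lambda$ is rational exactly when $[\omega_\psi]+\Delta[\lambda]$ is rational.

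The annihilator of the rational subspace $\Delta(B^\perp)$ consists of the classes $z$ with $z\cap\Sigma\in B$. The hypothesis therefore says that $[\omega_\psi]$ is rational modulo $\Delta(B^\perp)$. So some class in $B^\perp$ has the required property, and so does its sum with any rational class in $B^\perp$.
\end{proof}

\subsection{The $C^0$-topology}
Let $\Homeo(\Sigma,\omega)$ be the group of homeomorphisms preserving orientation and area. We use the following result, which rests on Fathi's mass flow homomorphism \cite{Fathi}.

\begin{lem}[{\cite[Lemma 3.1]{Zhou}}]\label{lem:approx}
Every $\Phi\in\Homeo(\Sigma,\omega)$ is a uniform limit of elements of $\Diff(\Sigma,\omega)$ lying in a single Hamiltonian isotopy class.
\end{lem}

As in \cite{Zhou}, we call $\Phi$ \emph{rational} if this class can be taken to be rational.

\subsection{Subsurfaces}
A compact connected smooth subsurface $K$ of a non-compact $S$ is \emph{standard} if each component of $S\setminus K$ has non-compact closure and exactly one boundary circle. Every compact subset of $S$ lies in the interior of a standard subsurface \cite[Chapter I]{AS}.

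\begin{lem}\label{lem:extend}
Let $K\subset\Sigma$ be a compact smooth subsurface, possibly disconnected, and let $\phi$ be an $\omega$-preserving embedding of a neighborhood of $K$ into $\Sigma$. If $\Sigma\setminus K$ and $\Sigma\setminus\phi(K)$ are connected, then some $\psi\in\Diff(\Sigma,\omega)$ agrees with $\phi$ near $K$.
\end{lem}

\begin{proof}
The closures of the two complements have the same Euler characteristic and the same number of boundary circles. By the classification of surfaces and uniqueness of collars, some orientation-preserving diffeomorphism $\psi_0$ of $\Sigma$ agrees with $\phi$ near $K$. The form $\psi_0^*\omega-\omega$ has integral zero and compact support in the connected set $\Sigma\setminus K$, so it has a primitive with compact support there. Moser's argument now corrects $\psi_0$ away from $K$.
\end{proof}

\subsection{Periodic Floer homology}
We use the conventions of \cite{EH}. Let $\phi\in\Diff(\Sigma,\omega)$ be rational and non-degenerate, and let $E$ be the vertical tangent bundle of $M_\phi$. A one-cycle $\gamma$ in $M_\phi$ is \emph{monotone} if $c_1(E)+2\,\mathrm{PD}[\gamma]$ is a real multiple of $[\omega_\phi]$. Its \emph{degree} is $d=\int_\gamma dt$. The set of degrees of monotone cycles is unbounded above and depends only on the Hamiltonian isotopy class of $\phi$.

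Let $\gamma$ be monotone of degree $d>2g$. Write $HP(\phi,\gamma)$ for the group $HP(\phi,\gamma,\ker[\omega_\phi])$ of \cite[Section 2]{EH}, with $\Z/2$ coefficients. It is a module over a Novikov ring containing the invertible element $q^{-[\Sigma]}$, and it has an endomorphism $U$. By \cite[Theorem 1 and Section 2.1]{CGPPZ}, the untwisted version of this group is non-zero and is annihilated by $(U^{d-g+1}-1)^{b_1(M_\phi)+1}$. Fix a power of two $m\ge 2g+2\ge b_1(M_\phi)+1$. As noted in \cite{CGPPZ}, in characteristic two this makes every class $U$-cyclic. In the notation of \cite{EH},
\begin{equation}\label{eq:cyclic}
HP(\phi,\gamma)\ne0,\qquad U^{m(d-g+1)}=q^{-m[\Sigma]}\ \text{ on } HP(\phi,\gamma).
\end{equation}

For $0\neq\sigma\in HP(\phi,\gamma)$ and $H\in C^\infty(M_\phi)$, put $c_\sigma(H)=c_\sigma(\phi,\gamma,H)+\int_\gamma H\,dt$, where $c_\sigma(\phi,\gamma,H)$ is the spectral invariant of \cite[Section 4]{EH}. Let $\cH$ be the space of smooth functions on $[0,1]\times\Sigma$ vanishing near $t=0$ and $t=1$. These define functions on every mapping torus. Let $B^4(a)=\{\pi|z|^2\le a\}\subset\mathbb C^2$, a ball of volume $a^2/2$. We need four properties.
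\begin{enumerate}
\item[(P1)] $d\min(H-H')\le c_\sigma(H)-c_\sigma(H')\le d\max(H-H')$.
\item[(P2)] $c_{q^{-[\Sigma]}\sigma}(H)=c_\sigma(H)-1$.
\item[(P3)] If $H\in\cH$ and $\phi\circ\varphi^1_H$ is non-degenerate, then $c_\sigma(H)=\int_Z\omega_\phi+\int_\alpha H\,dt$. Here $\alpha$ is a sum of closed orbits of $\partial_t+X_H$ of total degree $d$, and $Z$ is an integral two-chain with $\partial Z=\alpha-\gamma$.
\item[(P4)] Suppose $H\le H'$ and that a finite disjoint union $\bigsqcup_iB^4(a_i)$ embeds symplectically in
\[
\{H<s<H'\}\subset(\R_s\times M_\phi,\ ds\wedge dt+\omega_\phi).
\]
If $U^k\sigma\ne0$ and the integers $k_i\ge0$ satisfy $\sum(k_i^2+k_i)\le2k$, then
\[
c_{U^k\sigma}(H)+\sum a_ik_i\le c_\sigma(H').
\]
\end{enumerate}
The first three are in \cite[Section 4]{EH}. The last is \cite[Lemma 5.2]{EH}, combined with the formula for the ECH capacities of a union of balls \cite{Hutchings}.

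\subsection{Families of Hamiltonians}
The following statements are from \cite[Lemmas 3.2 and 3.3]{Prasad}.

\begin{lem}\label{lem:family}
Let $\tau$ range over a cube in $\R^N$.
\begin{enumerate}
\item[(i)] For a $C^\infty$-dense set of smooth families $H^\tau\in C^\infty(\R/\Z\times\Sigma)$, the map $\phi\circ\varphi^1_{H^\tau}$ is non-degenerate for almost every $\tau$.
\item[(ii)] Let $H^\tau\in\cH$ be a smooth family with this property. For almost every $\tau$ there are points $x_1,\dots,x_d$, not necessarily distinct, and a permutation $\pi$, such that $\phi\circ\varphi^1_{H^\tau}(x_k)=x_{\pi(k)}$ and
\[
\partial_{\tau_i}\,c_\sigma(H^\tau)=\sum_{k=1}^d\int_0^1(\partial_{\tau_i}H^\tau)\bigl(t,\varphi^t_{H^\tau}(x_k)\bigr)\,dt,\qquad i=1,\dots,N.
\]
\end{enumerate}
\end{lem}

We recall why (ii) holds with our conventions. Near a non-degenerate parameter there are finitely many orbits of period at most $d$, and they vary smoothly. The periods of $\omega_\phi$ form a discrete group. By (P1) and (P3), the function $\tau\mapsto c_\sigma(H^\tau)$ is Lipschitz, and at almost every nearby $\tau$ it agrees with one of finitely many smooth action functions. Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Since closed orbits are critical points of the action, the derivative of an action function is $\int_\alpha\partial_{\tau_i}H^\tau dt$.

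\section{The uniform PFH Weyl law}\label{sec:weyl}

\subsection{Statement and proof}

\begin{thm}\label{thm:weyl}
Let $\mathcal F\subset\cH$ be compact in the uniform norm, and let $\eta>0$. There is $d_0$, depending only on $(\Sigma,\omega)$, $\mathcal F$ and $\eta$, with the following property. For every rational non-degenerate $\phi$, every monotone $\gamma$ of degree $d\ge d_0$, every non-zero $\sigma\in HP(\phi,\gamma)$ and every $F\in\mathcal F$,
\[
\left|\frac{c_\sigma(F)-c_\sigma(0)}{d}-\int_{[0,1]\times\Sigma}F\,\omega\wedge dt\right|\le\eta .
\]
\end{thm}

\begin{proof}
By (P1) it suffices to treat a single $F$. Put $\nu=d-g+1$.

Suppose that balls $B^4(a_i)$ embed between the graphs of $H\le H'$ as in (P4). Put $v=\frac12\sum a_i^2$ and $a=\sum a_i$. Take $k_i=\lfloor\nu a_i\rfloor$, and let $j$ be the least multiple of $m$ with $j\ge\nu v+a/2$. Then
\[
\sum(k_i^2+k_i)\le2\nu^2v+\nu a\le2j\nu,\qquad \sum a_ik_i\ge2\nu v-a .
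\]
By \eqref{eq:cyclic}, $U^{j\nu}\sigma=q^{-j[\Sigma]}\sigma\neq0$. So (P2) and (P4) give
\begin{equation}\label{eq:gain}
c_\sigma(H')-c_\sigma(H)\ge2\nu v-a-j\ge\nu v-\tfrac32a-m .
\end{equation}

Let $I$ be the integral of $F$, and fix $T>\max|F|$. In $\R\times(0,1)\times\Sigma$, with the form $ds\wedge dt+\omega$, the regions $\{-T<s<F\}$ and $\{F<s<T\}$ have volumes $T+I$ and $T-I$. By Darboux's theorem and the Vitali covering theorem, each contains finitely many disjoint symplectic balls filling all but $\eta/2$ of its volume. These regions avoid the fiber along which the mapping torus is glued. The same balls therefore embed in $\R\times M_\phi$ for every $\phi$.

By (P1), $c_\sigma(\pm T)=c_\sigma(0)\pm dT$. Applying \eqref{eq:gain} to the pairs $(-T,F)$ and $(F,T)$, we get
\[
dT\pm\bigl(c_\sigma(F)-c_\sigma(0)\bigr)\ge\nu\,(T\pm I-\eta/2)-c_0,
\]
where $c_0$ depends only on the balls and on $m$. Divide by $d$ and use $\nu/d\to1$.
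\end{proof}

\subsection{Nearly equidistributed orbit sets of homeomorphisms}

\begin{prop}\label{prop:homeo}
Let $\Phi\in\Homeo(\Sigma,\omega)$ be rational. Let $f_1,\dots,f_N\in C^\infty(\Sigma)$, and put $f^\tau=\sum\tau_if_i$ for $\tau\in\R^N$. For every $\eps>0$ there are $\tau$ with $|\tau|<\eps$ and an orbit set $\cO$ of $\Phi\circ\varphi^1_{f^\tau}$ such that $|\cO|=1$ and $|\cO(f_i)-\int f_i\,\omega|<\eps$ for all $i$.
\end{prop}

\begin{proof}
\emph{Choice of degree.} Write $\Phi=\lim\psi_n$, with all $\psi_n$ in one rational Hamiltonian isotopy class. After small Hamiltonian perturbations, the $\psi_n$ are non-degenerate. Choose $0<r<\eps$ such that
\begin{equation}\label{eq:smallflow}
|f_i\circ\varphi^t_{f^\tau}-f_i|\le\eps/3\qquad\text{for all } i,\ |\tau|\le r,\ 0\le t\le1.
\end{equation}
Put $\eta=\eps r/36$ and $F^\tau=\beta'(t)f^\tau\in\cH$. Apply Theorem \ref{thm:weyl} to $\{F^\tau:|\tau|\le r\}$ with error $\eta/2$. Since the $\psi_n$ are Hamiltonian isotopic, there is a single degree $d\ge d_0$ in which each $\psi_n$ has a monotone cycle $\gamma_n$. Choose $0\ne\sigma_n\in HP(\psi_n,\gamma_n)$.

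Apply Lemma \ref{lem:family}(i) to $\psi_n$ near the family $f^\tau$, and reparametrize time by $\beta$. This gives families $F_n^\tau\in\cH$ converging smoothly to $F^\tau$, with $|F_n^\tau-F^\tau|\le\eta/2$, such that $\psi_n\circ\varphi^1_{F_n^\tau}$ is non-degenerate for almost every $\tau$. The functions
\[
\cE_n(\tau)=\frac{c_{\sigma_n}(F^\tau_n)-c_{\sigma_n}(0)}{d}-\int_\Sigma f^\tau\omega,\qquad|\tau|\le r,
\]
are Lipschitz and satisfy $|\cE_n|\le\eta$.

\emph{The variational step.} This step follows \cite{MNS,Irie,Prasad}. For $|\tau|\le r/2$, let $\bar\cE_n(\tau)$ be the mean of $\cE_n$ over the ball of radius $r/(2n)$ about $\tau$. This function is $C^1$, and its gradient is the mean of $\nabla\cE_n$. The function $\bar\cE_n(\tau)+12\eta|\tau|^2/r^2$ is at most $\eta$ at the origin and at least $2\eta$ where $|\tau|=r/2$. It therefore has an interior minimum $\tau_n$, and
\[
|\nabla\bar\cE_n(\tau_n)|\le12\eta/r=\eps/3 .
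\]
The mean of a bounded measurable $\R^N$-valued function lies in the convex hull of its values on any set of full measure. By Carath\'eodory's theorem, there are points $\tau_{n,0},\dots,\tau_{n,N}$ within $r/(2n)$ of $\tau_n$ at which Lemma \ref{lem:family}(ii) holds, and weights $a_{n,j}\ge0$ with sum $1$, such that
\begin{equation}\label{eq:convex}
\Bigl|\sum_{j=0}^Na_{n,j}\nabla\cE_n(\tau_{n,j})\Bigr|\le\eps/3 .
\end{equation}
Let $x^{n,j}\in\Sigma^d$ and $\pi_{n,j}$ be the tuples and permutations given by that lemma.

\emph{Passing to the limit.} Along a subsequence, $\tau_n\to\tau$, $a_{n,j}\to a_j$ and $x^{n,j}\to x^j$, and the permutations $\pi_{n,j}$ do not depend on $n$. For each $j$, the maps $\psi_n\circ\varphi^1_{F_n^{\tau_{n,j}}}$ converge uniformly to $\Phi\circ\varphi^1_{f^\tau}$. Hence
\[
\cO=\frac1d\sum_{j=0}^Na_j\sum_{k=1}^d\delta_{x^j_k}
\]
is an orbit set of $\Phi\circ\varphi^1_{f^\tau}$ of mass one. Inserting the formula of Lemma \ref{lem:family}(ii) in \eqref{eq:convex} and taking the limit gives
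\[
\left|\cO\Bigl(\int_0^1f_i\circ\varphi^t_{f^\tau}\,dt\Bigr)-\int_\Sigma f_i\,\omega\right|\le\eps/3 .
\]
Together with \eqref{eq:smallflow}, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

If $h_n\to\mathrm{id}$ smoothly with supports in a fixed compact set, then $\phi\circ h_n\to\phi$ in the strong topology. By Lemma \ref{lem:baire}, the theorem therefore follows from the next proposition.

\begin{prop}\label{prop:strong}
Let $S$ have finite genus and finite area. For every $\phi\in\Diff(S,\omega)$ and every $(\ff,\eps)$, there are $h_n\in\Diff(S,\omega)$, supported in a fixed compact set and converging smoothly to the identity, such that each $\phi\circ h_n$ has an $(\ff,\eps)$-equidistributed orbit set.
\end{prop}

To prove it, normalize $\omega(S)=1$. Add to $\ff$ a function $f_0\in C_c^\infty(S)$ with $0\le f_0\le1$ and $\int f_0\,\omega>1-\eps/2$.

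\subsection{Compactification}
If $S$ is closed, put $\Sigma=L=S$ and $\Phi=\phi$, and go to the next step. Otherwise, by the classification of open surfaces \cite{Richards}, the end compactification of $S$ is a closed topological surface $\Sigma_0=S\sqcup P$ of the same genus, with $P$ compact and totally disconnected. The map $\phi$ extends to a homeomorphism $\Phi$ of $\Sigma_0$ with $\Phi(P)=P$. Extend the measure $\omega$ by zero on $P$.

Choose a standard subsurface $L\subset S$ which has the same genus as $S$ and contains the supports of the $f_i$ in its interior. Then $\Sigma_0\setminus\Int L$ is a disjoint union of closed topological discs $D_j$. The measure on each $D_j$ is finite, has no atoms, is positive on non-empty open sets, and vanishes on $\partial D_j$.

Form a smooth closed surface $\Sigma$ by attaching smooth discs $D_j'$ to $L$. Extend $\omega|_L$ to an area form on $\Sigma$ for which $D_j'$ has the same area as $D_j$. The homeomorphic measures theorem \cite{OU} says that two measures on a closed disc with the four properties above and the same total mass are related by a homeomorphism fixing the boundary pointwise. So the identity of $L$ extends to a measure-preserving homeomorphism $\Sigma_0\to\Sigma$, which we use to identify the two surfaces. Now $\Phi\in\Homeo(\Sigma,\omega)$, and the smooth structures and area forms of $S$ and $\Sigma$ agree on $L$.

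\subsection{Perturbation}
Since $\Sigma\setminus\Int L$ is a union of discs, there is a finite-dimensional space $\Lambda$ of closed one-forms supported in $\Int L$ which maps isomorphically onto $H^1(\Sigma;\R)$. Write $\Phi=\lim\psi_k$ as in Lemma \ref{lem:approx}. Lemma \ref{lem:rational}, with $B=0$, gives $\lambda_n\to0$ in $\Lambda$ such that $\psi_1\circ\varphi^1_{\lambda_n}$ is rational. Hamiltonian diffeomorphisms form a normal subgroup, so for fixed $n$ the maps $\psi_k\circ\varphi^1_{\lambda_n}$ are Hamiltonian isotopic. Thus $\Phi\circ\varphi^1_{\lambda_n}$ is rational.

By Proposition \ref{prop:homeo}, there are $\tau_n\to0$ and orbit sets $\cO_n$ of
\[
\Phi\circ h_n,\qquad h_n=\varphi^1_{\lambda_n}\circ\varphi^1_{f^{\tau_n}},
\]
with $|\cO_n|=1$ and $\cO_n(f_i)\to\int f_i\,\omega$ for $0\le i\le N$. The $h_n$ are supported in $\Int L$, so they belong to $\Diff(S,\omega)$, and they converge smoothly to the identity.

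The set $S$ is invariant under $\Phi\circ h_n$, so the restriction of $\cO_n$ to $S$ is an orbit set of $\phi\circ h_n$. Restriction does not change the values $\cO_n(f_i)$, and the remaining mass lies between $\cO_n(f_0)$ and $1$. For large $n$ this orbit set is $(\ff,\eps)$-equidistributed. This proves Proposition \ref{prop:strong} and Theorem \ref{thm:strong}. \qed

\section{Proof of Theorem \ref{thm:closing}}\label{sec:closing}

Both hypotheses pass to open subsets, so we may assume that $V$ is connected. Fix a strong neighborhood $\cV$ of $\phi$.

\subsection{Case (a)}
Let $W$ be the component of $\bigcup_n\phi^n(V)$ containing $V$. Its iterates are components of equal area, so there is a least $p\ge1$ with $\phi^p(W)=W$. Apply Proposition \ref{prop:strong} to $\phi^p|_W$, with one non-zero test function $f\ge0$ supported in $V$ and with $\eps<\int f\,\omega$. Each of the resulting maps $\phi^p\circ h_n$ has a periodic point in $V$. Extend $h_n$ by the identity to $S$. Then $(\phi\circ h_n)^p=\phi^p\circ h_n$ on $W$, and $\phi\circ h_n\in\cV$ for large $n$.

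\subsection{Case (b)}
By case (a), we may assume that $S$ is not compact. Choose a smooth closed disc $V'\subset V$ and a Hamiltonian $H\ge0$ compactly supported in $(0,1)\times\Int V'$, with $H\ge1$ on the product of an interval of length $1/2$ and a disc of area $a>0$. Choose $0<\delta\le2a$ so small that $\phi\circ\varphi^1_{sH}\in\cV$ for $0\le s\le\delta$.

We use \cite[Theorem 1.13]{EH}, which gives the following. If $V'$ is contained in a sphere of area $A$ and $\psi$ is any area-preserving diffeomorphism of that sphere, then for some $s\in[0,\delta]$ the map $\psi\circ\varphi^1_{sH}$ has a periodic point in $V'$ of period at most $2A/\delta$.

By (b), there are $n\geq1$ and an open disc $D\supset\bigcup_{j=0}^n\phi^j(V)$ with $2\omega(D)/\delta\le n$. The compact set $Q=\bigcup_{j=0}^{n-1}\phi^j(V')$ lies in $D\cap\phi^{-1}(D)$. A simple closed curve in $S$ bounds at most one compact disc, so the components of $D\cap\phi^{-1}(D)$ are simply connected. Hence $Q$ is contained in a finite disjoint union $K$ of smooth closed discs in $D\cap\phi^{-1}(D)$.

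Take a smooth closed disc in $D$ containing $K\cup\phi(K)$ in its interior, and cap it off to a sphere of area $\omega(D)$. By Lemma \ref{lem:extend}, some area-preserving diffeomorphism $\psi$ of this sphere agrees with $\phi$ on $K$. We obtain $s\in[0,\delta]$ and an orbit $x_0,x_1,\dots$ of $\psi\circ\varphi^1_{sH}$, with $x_0\in V'$ and period at most $n$.

The map $\varphi^1_{sH}$ preserves $V'$ and is the identity elsewhere. By induction, for $j<n$ the points $x_j$ and $\varphi^1_{sH}(x_j)$ lie in $\bigcup_{i=0}^j\phi^i(V')\subset Q$, where $\psi=\phi$. So $x_0$ is a periodic point of $\phi\circ\varphi^1_{sH}$. \qed

\subsection{Proof of Corollary \ref{cor:density}}
For each $V$ in a countable basis of $S$, let $\mathcal P_V$ be the open set of maps with a non-degenerate periodic orbit meeting $V$. Its boundary is closed and nowhere dense, so a generic $\phi$ lies in none of these boundaries. If $\phi$ and $V$ satisfy (a) or (b), then $\phi\in\overline{\mathcal P_V}$, by Theorem \ref{thm:closing} and the first paragraph of the proof of Lemma \ref{lem:baire}. For generic $\phi$ it follows that $\phi\in\mathcal P_V$. \qed

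\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

In this section we use the $\loc$-topology. By Theorem \ref{thm:strong}, we may assume that $S$ is not compact.

\subsection{Balanced maps}
Suppose that $\phi$ has an equidistributed sequence $\cO_n$. Let $u$ be as in \eqref{eq:balanced} and put $v=u\circ\phi-u$. Let $\chi\in C_c(S)$ take values in $[0,1]$ and equal $1$ on $\{v<0\}$. By invariance, $\cO_n(\chi v)\le\cO_n(v)=0$, so $\int\chi v\,\omega\le0$. Letting $\chi$ increase to $1$ shows that $\phi$ is balanced.

Next suppose that $u$ violates \eqref{eq:balanced} for $\phi$, and that $u$ is locally constant outside the compact set $K$. Choose a standard $L$ with $\phi^{-1}(K)\subset\Int L$. For $\phi'$ near $\phi$ we also have $\phi'^{-1}(K)\subset\Int L$. Comparing the two maps on $\partial L$ shows that they send each component of $S\setminus\Int L$ into the same component of $S\setminus K$. Thus $u\circ\phi'-u\circ\phi$ is supported in $L$ and is uniformly small, so $\phi'$ is not balanced either. Hence $\cB$ is closed, and in particular it is a Baire space.

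Finally, if $h\in\Diff(S,\omega)$ has compact support, then $u\circ\phi\circ h-u\circ\phi$ has compact support and integral zero. So $\cB$ is invariant under right composition with such $h$.

By Lemma \ref{lem:baire}, it remains to show that every non-empty open set $\cV\subset\cB$ contains a map with an $(\ff,\eps)$-equidistributed orbit set. Shrinking $\cV$, we may assume that whether a balanced map belongs to $\cV$ depends only on its restriction to a standard subsurface $K$. We take $K$ to contain the supports of the $f_i$ in its interior. Let $\cC$ be the finite set of components of $S\setminus K$, regarded also as the standard basis of $\R^{\cC}$.

\subsection{Excursions}
An \emph{excursion} of $\phi$ is an orbit segment $e=(x_0,\dots,x_l)$, of length $l\ge1$, such that $x_0,\dots,x_{l-1}$ are distinct and $x_0,x_l\notin K$. If $x_0\in C$ and $x_l\in C'$, its \emph{type} is $(C,C')$, and we put
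\[
\partial e=C'-C\in\R^{\cC},\qquad\mu_e=\delta_{x_0}+\dots+\delta_{x_{l-1}} .
\]
An excursion persists, with the same type and length, under small changes of the map and of $x_0$. Let $\cT(\phi)$ be the set of types that occur for $\phi$.

\begin{lem}\label{lem:reconnect}
Let $\cO$ be an orbit set of $\phi$ supported in $K$, possibly zero. Let $e_j$ be finitely many excursions with weights $a_j>0$ such that $\sum a_j\partial e_j=0$, and put $\mu=\cO+\sum a_j\mu_{e_j}$. For every $\eta>0$ there are $h\in\Diff(S,\omega)$, compactly supported in $S\setminus K$, and an orbit set $\cO'$ of $\phi\circ h$, such that $|\cO'|=\mu(S)$ and $|\cO'(f_i)-\mu(f_i)|<\eta$ for all $i$.
\end{lem}

\begin{proof}
Regard the $e_j$ as the edges of a directed graph with vertex set $\cC$. The weights form a circulation, so they are a finite positive combination of directed cycles. Replace each occurrence of an excursion in one of these cycles by a nearby excursion of the same type and length. Choosing the starting points one at a time, we can arrange that the points $x_0,\dots,x_{l-1}$, taken over all occurrences, are distinct. Their images $x_1,\dots,x_l$ are then distinct as well.

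We require $h$ to fix all the intermediate points $x_1,\dots,x_{l-1}$, and to send the endpoint of each occurrence to the starting point of the next one in its cycle. This prescription is a bijection between two finite sets. It fixes the points in $K$ and keeps every other point in its component of $S\setminus K$. Such an $h$ exists, because the compactly supported Hamiltonian diffeomorphisms of a connected surface act transitively on tuples of distinct points of any given length.

Each cycle is now a periodic orbit of $h\circ\phi$. Its image under $h^{-1}$ is a periodic orbit of $\phi\circ h$ with the same period and the same intersection with $K$. Give these orbits the coefficients of their cycles and add $\cO$. The result has mass $\mu(S)$, and it satisfies the estimates if the new excursions were chosen close enough to the old ones.
\end{proof}

\begin{lem}\label{lem:cone}
Let $\phi$ be balanced, and define $b\in\R^{\cC}$ by $b_C=\omega(K\cap\phi^{-1}C)-\omega(K\cap\phi C)$.
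\begin{enumerate}
\item[(i)] There are weights $w_{CC'}\ge0$, non-zero only if $\phi(C)\cap C'\ne\emptyset$, such that $\sum w_{CC'}(C'-C)=-b$. If $\omega(S)<\infty$, they can be chosen with sum $\omega(S)-\omega(K\cup\phi^{-1}K)$.
\item[(ii)] The convex cone $\cZ$ generated by the vectors $C'-C$ with $(C,C')\in\cT(\phi)$ is a linear subspace.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $u\in\R^{\cC}$ as the function equal to $u_C$ on $C$ and to $0$ on $K$. It differs from a continuous function by a bounded function with compact support. Such a difference does not affect the integral in \eqref{eq:balanced}, so that inequality applies to $u$.

(i) Suppose that $u_{C'}\ge u_C$ whenever $\phi(C)\cap C'\ne\emptyset$. Then $u\circ\phi\ge u$ outside $K\cup\phi^{-1}K$. Integrating separately over this set and its complement gives
\begin{equation}\label{eq:split}
0\ge\int_S(u\circ\phi-u)\,\omega=\langle b,u\rangle+\sum_{C,C'}\omega(C\cap\phi^{-1}C')\,(u_{C'}-u_C),
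\end{equation}
with the convention $\infty\cdot0=0$. So $\langle -b,u\rangle\ge0$ for all such $u$, and Farkas' lemma gives the weights. If the area is finite, the equality in \eqref{eq:split} holds for every $u$ and the integral vanishes. We may then take $w_{CC'}=\omega(C\cap\phi^{-1}C')$.

(ii) A finitely generated cone equals its double dual. It therefore suffices to show that if $u_{C'}\ge u_C$ for all $(C,C')\in\cT(\phi)$, then equality holds for all these pairs.

Let $R$ be the first return map of $\phi$ to $S\setminus K$. The set of points of $S\setminus K$ that never return has pairwise disjoint forward images inside $K$, so it is null. The same holds for $\phi^{-1}$. Hence, modulo null sets, $R$ is a measure-preserving bijection from $\phi^{-1}K\setminus K$ to $\phi K\setminus K$, and
\[
\int_{\phi^{-1}K\setminus K}(u\circ R-u)\,\omega=\int_{\phi K}u\,\omega-\int_{\phi^{-1}K}u\,\omega=\langle b,u\rangle .
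\]
On the rest of $S\setminus K$ we have $R=\phi$. So \eqref{eq:split} says that $\int_{S\setminus K}(u\circ R-u)\,\omega\le0$.

The segment from $x$ to $R(x)$ is an excursion, so the integrand is non-negative and must vanish almost everywhere. Thus, along almost every orbit, $u$ takes the same value at all visits to $S\setminus K$. Each type in $\cT(\phi)$ is realized by an open set of starting points, so $u_{C'}=u_C$ for every type.
\end{proof}

From now on, fix $\phi\in\cV$ for which $\cT(\phi)$ has the largest possible cardinality. Since excursions persist,
\begin{equation}\label{eq:types}
\cT(\phi')=\cT(\phi)\quad\text{for all balanced $\phi'$ near $\phi$.}
\end{equation}

\subsection{A closed model}
Choose a standard $L$ with $K\cup\phi(K)\subset\Int L$. Form a closed oriented surface $\Sigma=L\cup L'$ by attaching one \emph{connected} compact surface $L'$ along all of $\partial L$, and extend $\omega|_L$ to an area form on $\Sigma$. Every component of $S\setminus K$ or $S\setminus\phi(K)$ leaves $L$, so $\Sigma\setminus K$ and $\Sigma\setminus\phi(K)$ are connected. By Lemma \ref{lem:extend}, some $\psi\in\Diff(\Sigma,\omega)$ agrees with $\phi$ near $K$.

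We must make $\psi$ rational by a perturbation which can be copied on $S$, so we use only closed forms with zero periods on $\partial K$. Let $B\subset H_1(\Sigma;\Q)$ be spanned by the boundary circles of $K$.

\begin{lem}\label{lem:periods}
If $z\in H_2(M_\psi;\Q)$ and $z\cap\Sigma\in B$, then $\int_z\omega_\psi\in\Q\cdot\omega(\Sigma)$.
\end{lem}

\begin{proof}
Since $K$ is standard, $z\cap\Sigma$ is represented by a cycle $\zeta=\sum u_C\,\partial C$ with $u\in\Q^{\cC}$. Its class is fixed by $\psi_*$, so $\phi(\zeta)-\zeta$ bounds a rational two-chain in $\Sigma$. As a current, this chain is a function $v$ which is locally constant off $\partial K\cup\phi(\partial K)$. Because $L'$ is connected, we may subtract a rational multiple of $[\Sigma]$ so that $v=0$ on $L'$. Then $v$ is also a compactly supported function on $S$.

Regard $u$ as a function on $S$, as in Lemma \ref{lem:cone}. The currents $u\circ\phi^{-1}-u$ and $v$ on $S$ have the same boundary, so they differ by a constant. In particular $u\circ\phi^{-1}-u$ equals this constant outside $L$. The function $u$ is bounded, and there are arbitrarily long orbit segments outside $L$ because $S$ is not compact. So the constant is zero. Both $u$ and $-u$ are therefore admissible in \eqref{eq:balanced}, which gives $\int v\,\omega=0$.

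The chain $[0,1]\times\zeta$ and the chain $v$ in the fiber, suitably oriented, form a cycle $z_0$ in $M_\psi$ with $z_0\cap\Sigma=z\cap\Sigma$ and $\int_{z_0}\omega_\psi=0$. The class $z-z_0$ is a rational multiple of the fiber class, and the lemma follows.
\end{proof}

Represent $B^\perp$ isomorphically by a finite-dimensional space of closed one-forms vanishing near $\partial K$. By Lemmas \ref{lem:rational} and \ref{lem:periods}, this space contains forms $\lambda_n\to0$ with $\psi\circ\varphi^1_{\lambda_n}$ rational. Apply Proposition \ref{prop:homeo} to this map, to the first $n$ terms of a uniformly dense sequence in $C^\infty(\Sigma)$, and to a sufficiently small error. We obtain $G_n\to0$ in $C^\infty(\Sigma)$ and orbit sets $\cO_n$ of
\[
\psi_n=\psi\circ\varphi^1_{\lambda_n}\circ\varphi^1_{G_n}
\]
which, after multiplying the weights by $\omega(\Sigma)$, converge weakly to $\omega$ on $\Sigma$.

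Let $\tilde\lambda_n$ be the closed form on $S$ equal to $\lambda_n$ on $K$ and to zero elsewhere. Let $\chi$ be a smooth cutoff supported in $\Int L$ and equal to $1$ near $K$. Put
\[
\phi_n=\phi\circ\varphi^1_{\tilde\lambda_n}\circ\varphi^1_{\chi G_n}\in\cB .
\]
Then $\phi_n\to\phi$. For large $n$ we have $\phi_n\in\cV$, and $\phi_n=\psi_n$ on $K$.

\subsection{Cutting the orbits}
The orbits of $\cO_n$ contained in $K$ are also orbits of $\phi_n$, and we keep them. In every other orbit, consider each maximal run $x_1,\dots,x_{l-1}$ of consecutive points in $K$, and put
\[
x_0=\phi_n^{-1}(x_1),\qquad x_l=\phi_n(x_{l-1}).
\]
Since $\phi_n=\psi_n$ on $K$, maximality forces $x_0,x_l\notin K$. We get an excursion of $\phi_n$, and we give it the weight of the orbit it came from.

Let $\mu_n$ be the measure on $S$ formed by the retained orbits and these weighted excursions. Let $b_n\in\R^{\cC}$ be the weighted sum of the boundaries of the excursions. By construction,
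\begin{gather*}
\mu_n|_K=\cO_n|_K,\qquad\mu_n(S)=\cO_n(K)+\cO_n(K\setminus\phi_nK),\\
(b_n)_C=\cO_n(K\cap\phi_n^{-1}C)-\cO_n(K\cap\phi_nC).
\end{gather*}
Replace $\phi_n$ by $\phi$ in the sets appearing here. The resulting sets have boundaries in the compact null set $\partial K\cup\phi(\partial K)\cup\phi^{-1}(\partial K)$. For large $n$, they differ from the original sets only within an arbitrarily small neighborhood of this null set. Weak convergence of $\cO_n$ therefore gives
\begin{equation}\label{eq:limits}
\mu_n(f_i)\to\int_Sf_i\,\omega,\qquad\mu_n(S)\to\omega(K\cup\phi^{-1}K),\qquad b_n\to b .
\end{equation}

\subsection{Reconnecting the pieces}
We add two collections of excursions of $\phi_n$ to make the total boundary zero.

First, add excursions of length one with the weights $w_{CC'}$ of Lemma \ref{lem:cone}(i). These exist for large $n$, and their measures do not meet $K$. The total boundary becomes $b_n-b$, which tends to zero. If $\omega(S)<\infty$, the total mass now tends to $\omega(S)$, by \eqref{eq:limits}.

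Second, $b_n-b$ lies in $\cZ$ by \eqref{eq:types}. By Lemma \ref{lem:cone}(ii), we can fix a basis of $\cZ$ and write each basis vector, and its negative, as a non-negative combination of the generators $C'-C$. It follows that $b-b_n$ is a non-negative combination of the generators with coefficients tending to zero. Each type in $\cT(\phi)$ is realized for $\phi_n$ by an excursion whose length does not depend on $n$. Adding these excursions with those coefficients makes the total boundary zero, and the added mass tends to zero.

For large $n$, the resulting measure satisfies the strict inequalities that define $(\ff,\eps)$-equidistribution. Lemma \ref{lem:reconnect} gives $h_n$, compactly supported in $S\setminus K$, such that $\phi_n\circ h_n$ has an $(\ff,\eps)$-equidistributed orbit set. This map is balanced and agrees with $\phi_n$ on $K$, so it lies in $\cV$. This proves Theorem \ref{thm:weak}. \qed

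\begin{rem}\label{rem:open}
For finite area and infinite genus, our results settle generic equidistribution only in the $\loc$-topology. In the strong topology we have proved neither equidistribution nor the closing lemma on these surfaces, beyond Theorem \ref{thm:closing}. The maps $h_n$ above need not be small. The argument of Section \ref{sec:strong} does not apply either: the degrees we use exceed the genus of the closed model, so the periods are no longer bounded as the model grows.
\end{rem}

\begin{thebibliography}{CGPPZ}

\bibitem[AI]{AI} M.~Asaoka and K.~Irie, \emph{A $C^\infty$ closing lemma for Hamiltonian diffeomorphisms of closed surfaces}, Geom. Funct. Anal. \textbf{26} (2016), 1245--1254.

\bibitem[AP]{AP} S.~Alpern and V.~S.~Prasad, \emph{Typical Dynamics of Volume Preserving Homeomorphisms}, Cambridge University Press, 2000.

\bibitem[AS]{AS} L.~V.~Ahlfors and L.~Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

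\bibitem[CGPPZ]{CGPPZ} D.~Cristofaro-Gardiner, D.~Pomerleano, R.~Prasad and B.~Zhang, \emph{A note on the existence of $U$-cyclic elements in periodic Floer homology}, arXiv:2110.13844.

\bibitem[CGPZ]{CGPZ} D.~Cristofaro-Gardiner, R.~Prasad and B.~Zhang, \emph{Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms}, arXiv:2110.02925.

\bibitem[EH]{EH} O.~Edtmair and M.~Hutchings, \emph{PFH spectral invariants and $C^\infty$ closing lemmas}, arXiv:2110.02463.

\bibitem[Fa]{Fathi} A.~Fathi, \emph{Structure of the group of homeomorphisms preserving a good measure on a compact manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 45--93.

\bibitem[Hi]{Hirsch} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem[Hu]{Hutchings} M.~Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. \textbf{88} (2011), 231--266.

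\bibitem[Ir]{Irie} K.~Irie, \emph{Equidistributed periodic orbits of $C^\infty$-generic three-dimensional Reeb flows}, J. Symplectic Geom. \textbf{19} (2021), 531--566.

\bibitem[MNS]{MNS} F.~C.~Marques, A.~Neves and A.~Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. \textbf{216} (2019), 421--443.

\bibitem[OU]{OU} J.~C.~Oxtoby and S.~M.~Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. \textbf{42} (1941), 874--920.

\bibitem[PP]{PP} A.~Pirnapasov and R.~Prasad, \emph{Generic equidistribution for area-preserving diffeomorphisms of compact surfaces with boundary}, arXiv:2211.07548.

\bibitem[Pr]{Prasad} R.~Prasad, \emph{Generic equidistribution of periodic orbits for area-preserving surface maps}, arXiv:2112.14601.

\bibitem[PR]{PR} C.~Pugh and C.~Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 261--313.

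\bibitem[Ri]{Richards} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem[Zh]{Zhou} S.~Zhou, \emph{Generic density of periodic orbits of area-preserving maps on punctured surfaces}, arXiv:2411.15429.

\end{thebibliography}

\end{document}
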